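# A one-page proof of the finite field cone restriction theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koh, Lee and Pham proved the sharp $L^2\to L^{(2n+4)/n}$ extension estimate for the cone in $\mathbb F_q^n$ when $q\equiv3\pmod 4$ and $4\mid n$. For $n=4$ this settles the cone restriction conjecture over these fields. We give a short proof that uses only orthogonality of characters and elementary norm inequalities. The main step is to test the extension against its own excess over a fixed height, which makes the error term cancel exactly. The resulting constant is $5$ for every such $q$ and $n$.

## 1. The theorem

Let $e$ be a nontrivial additive character of $\mathbb F_q$, and put
$$
Q(\xi)=\xi_1^2+\dots+\xi_{n-2}^2-\xi_{n-1}\xi_n,\qquad C=\{\xi\in\mathbb F_q^n:Q(\xi)=0\}.
$$
Let $\sigma$ be the uniform probability measure on $C$. The extension of $f:C\to\mathbb C$ is
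$$
Ef(x)=(f\,d\sigma)^\vee(x)=\frac1{|C|}\sum_{\xi\in C}f(\xi)e(x\cdot\xi),\qquad x\in\mathbb F_q^n.
$$
Norms $\|\cdot\|_r$ on $\mathbb F_q^n$ use counting measure, and $s_+=\max(s,0)$. As usual, $R_C^*(2\to r)$ is the norm of $E:L^2(\sigma)\to\ell^r$.

**Theorem 1.** *Let $q\equiv3\pmod4$, and let $n$ be a positive multiple of $4$. If $\|f\|_{L^2(\sigma)}=1$, then*
$$
\sum_{x\in\mathbb F_q^n}\big(|Ef(x)|-2q^{-n/4}\big)_+^2\le 8. \tag{1}
$$
*Consequently,*
$$
R_C^*\Big(2\to\frac{2n+4}{n}\Big)\le5. \tag{2}
$$

### Previous results

Mockenhaupt and Tao [MT] introduced the finite field restriction problem and solved it for the cone in dimension three. In even dimensions, the Stein–Tomas argument gives the exponent $2n/(n-2)$; see Koh and Shen [KS].

Estimate (2), with an unspecified constant, is the main theorem of Koh, Lee and Pham [KLP, Theorem 1.5]. Its case $n=4$ is their Theorem 1.4, and they show that the exponent is optimal. Iosevich, Koh, Lee, Pham and Shen [IKLPS] use the same method for the sphere of radius zero. It is the simplest earlier proof that I know. Pham and Xue [PX] recently obtained the same exponent for spheres of nonzero radius, using much deeper tools, but their theorem excludes cones.

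The proof in [KLP] has four parts.

1. Using the explicit value of the quadratic Gauss sum, compute the Fourier transform of $C$. Observe that its large values away from the origin are negative.
2. Deduce restriction estimates for indicator functions, in three ranges of the size of the set.
3. Dualize, replace a general function by a dyadic step function, and remove its tail.
4. Divide the dyadic levels into three ranges and sum a geometric series over each.

### What is new

We keep the sign observation of [IKLPS, KLP] and prove it from scratch. Parts 2–4 are replaced by the single chain of inequalities (6) below, followed by Parseval's identity. There are no estimates for sets, no reduction to special functions, no dyadic decomposition and no interpolation theorem.

The proof gives (1), which explains the exponent: apart from a piece of bounded $\ell^2$ norm, $Ef$ is pointwise $O(q^{-n/4})$. It also works for elliptic quadrics in every characteristic, and it shows that the best constant for $n=4$ tends to $2^{1/3}$. These two supplements are in Section 3 and are not needed for Theorem 1.

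The ingredients have classical sources. Cutting a function at one height occurs in the Stein–Tomas argument of [MT]. The last inequality in (6) is standard under a two-sided kernel bound; see, for example, [L, Section 2]. Using only an upper bound on inner products is the idea of the Johnson bound in coding theory [J]. The test function $(u-\lambda)_+$ is familiar from the truncation method of De Giorgi and Stampacchia. The contribution here is to use this test function for the cone, at the height where the $\ell^1$ terms cancel.

## 2. Proof of Theorem 1

Put $K=E1$ and $\lambda=\sqrt2\,q^{-n/4}$. Note that $K(0)=1$.

**Step 1: the kernel.** We show that $K$ is real and that
$$
|C|\ge\tfrac12q^{n-1},\qquad K(x)\le\lambda^2\quad\text{for }x\ne0. \tag{3}
$$

Fix $t\ne0$ and let $G=\sum_{a\in\mathbb F_q}e(ta^2)$. Orthogonality gives $\sum_{a,b}e(tab)=q$, and hence
$$
|G|^2=\sum_{a,b}e\big(t(a-b)(a+b)\big)=q.
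$$
Since $-1$ is not a square, the values $a^2$ and $-a^2$ together cover $\mathbb F_q$ exactly twice. Thus $G+\overline G=0$, so $G^2=-q$. As $(n-2)/2$ is odd,
$$
\sum_{\xi\in\mathbb F_q^n}e(tQ(\xi))=G^{n-2}q=-q^{n/2}. \tag{4}
$$

With $x'=(x_1/2,\dots,x_{n-2}/2,-x_n,-x_{n-1})$, completing the square gives
$$
tQ(\xi)+x\cdot\xi=tQ(\xi+x'/t)-Q(x')/t.
$$
Since $\mathbf 1_C(\xi)=q^{-1}\sum_{t\in\mathbb F_q}e(tQ(\xi))$, it follows that
$$
\begin{aligned}
|C|\,K(x)&=q^{n-1}\mathbf 1_{x=0}-q^{n/2-1}\sum_{t\ne0}e\big(-Q(x')/t\big)\\
&=q^{n-1}\mathbf 1_{x=0}+q^{n/2-1}-q^{n/2}\,\mathbf 1_{Q(x')=0}.
\end{aligned} \tag{5}
$$
At $x=0$ this gives $|C|\ge q^{n-1}-q^{n/2}\ge\frac12q^{n-1}$. For $x\ne0$ it gives $K(x)\le q^{n/2-1}/|C|\le\lambda^2$. This proves (3).

**Step 2: the cancellation.** Let $u=\operatorname{Re}Ef$ and $g=(u-\lambda)_+$. By Cauchy–Schwarz in $L^2(\sigma)$,
$$
\sum_xg(x)u(x)=\operatorname{Re}\int f(\xi)\sum_xg(x)e(x\cdot\xi)\,d\sigma(\xi)
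\le\Big(\sum_{x,y}g(x)g(y)K(x-y)\Big)^{1/2}.
$$
On the left, $u=g+\lambda$ wherever $g\neq0$. On the right, $g\ge0$, so we may insert the upper bound (3) for $x\ne y$. Therefore
$$
\|g\|_2^2+\lambda\|g\|_1\ \le\ \big(\|g\|_2^2+\lambda^2\|g\|_1^2\big)^{1/2}\ \le\ \|g\|_2+\lambda\|g\|_1. \tag{6}
$$
The terms $\lambda\|g\|_1$ cancel, leaving $\|g\|_2\le1$.

Apply this to $f$, $-f$, $if$ and $-if$. At each $x$, one of the four real parts is at least $|Ef(x)|/\sqrt2$. Hence $\sum_x(|Ef(x)|/\sqrt2-\lambda)_+^2\le4$, which is (1).

**Step 3: Parseval.** Let $r=2+4/n$ and $\tau=2q^{-n/4}$, and write
$$
|Ef|=(|Ef|-\tau)_++\min(|Ef|,\tau).
$$
By (1), the first term has $\ell^2$ norm, and hence $\ell^r$ norm, at most $\sqrt8$. Parseval's identity and (3) give $\|Ef\|_2^2=q^n/|C|\le2q$, so
$$
\sum_x\min(|Ef(x)|,\tau)^r\le\tau^{4/n}\|Ef\|_2^2\le\frac2q\cdot2q=4.
$$
Thus $\|Ef\|_r\le\sqrt8+4^{1/r}<5$. This proves (2). $\qquad\blacksquare$

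## 3. Supplements

### Elliptic quadrics in every characteristic

**Corollary 2.** *Let $q$ be any prime power and let $n=2m\ge4$. Then (1) and (2) hold for the zero set of any elliptic quadratic form on $\mathbb F_q^n$, that is, any form linearly equivalent to*
$$
z^{q+1}+a_1b_1+\dots+a_{m-1}b_{m-1},\qquad z\in\mathbb F_{q^2},\quad a_j,b_j\in\mathbb F_q.
$$

*Proof.* Call the form $Q$. The norm $z^{q+1}$ takes each value in $\mathbb F_q^*$ exactly $q+1$ times. So $\sum_ze(tz^{q+1})=1-(q+1)=-q$ for $t\ne0$, and (4) holds.

The polar form $B(y,\xi)=Q(y+\xi)-Q(y)-Q(\xi)$ is nondegenerate. Define $x'$ by $B(x',\xi)=x\cdot\xi$ for all $\xi$. The rest of Section 2 is unchanged. $\blacksquare$

For $q\equiv3\pmod4$ and $n\equiv2\pmod4$, the sum of $n$ squares is elliptic. So Corollary 2 contains the theorem of [IKLPS] on the sphere of radius zero.

### The best constant in dimension four

González-Riquelme and Oliveira e Silva [GO] and González-Riquelme and Ismoilov [GI] found the best $L^2\to L^4$ constants for cones in $\mathbb F_q^4$ with the origin removed. Because Step 2 loses nothing in the height $\lambda$, it determines the asymptotic constant at the endpoint $L^2\to L^3$. I am not aware of an earlier result of this kind.

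**Proposition 3.** *Let $n=4$. As $q\to\infty$ through prime powers $q\equiv3\pmod4$,*
$$
R_C^*(2\to3)\to2^{1/3},
$$
*and constant functions are asymptotically extremal.*

*Proof.* Put $D=q^2-q+1$. By (5), $|C|=qD$. Away from the origin, $K$ equals $-(q-1)/D$ at $|C|-1$ points and $1/D$ at all others. Therefore
$$
\|E1\|_3^3\ge1+(qD-1)\frac{(q-1)^3}{D^3}\longrightarrow2.
$$

For the upper bound we may assume that $Ef$ is real. Indeed, since $C=-C$, we can write $f=f_1+if_2$ with $f_j(-\xi)=\overline{f_j(\xi)}$. Then each $Ef_j$ is real, and
$$
\|f\|_{L^2(\sigma)}^2=\|f_1\|_{L^2(\sigma)}^2+\|f_2\|_{L^2(\sigma)}^2,\qquad
\|Ef\|_3^2\le\|Ef_1\|_3^2+\|Ef_2\|_3^2.
$$

So let $F=Ef$ be real, with $\|f\|_{L^2(\sigma)}=1$. Now set
$$
\lambda=D^{-1/2},\qquad\mu=q^{-1/2},\qquad g=(|F|-\lambda)_+,\qquad h=(|F|-\mu)_+.
$$
Away from the origin, $K\le\lambda^2$ and $|K|\le\mu^2$. The first bound and (6), applied to $\pm f$, give $\|g\|_2^2\le2$. Using the second bound and testing $F$ against $h\operatorname{sgn}F$, the same argument gives
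$$
\|h\|_2^2+\mu\|h\|_1\le\|h\|_2+\mu\|h\|_1,
$$
so $\|h\|_2\le1$. Since $g\le h+\min(g,\mu)$, we obtain $\|g\|_3\le1+(2\mu)^{1/3}$.

We have $|F|\le\lambda+g$ everywhere, and $F^2\le g^2+2\lambda|F|$ wherever $g>0$. Hence
$$
|F|^3\le\lambda F^2+g^3+2\lambda g|F|.
$$
Summing, and using Cauchy–Schwarz and $\|F\|_2^2=q^3/D$, we get
$$
\|F\|_3^3\le\frac{q^3}{D^{3/2}}+\big(1+(2\mu)^{1/3}\big)^3+\frac{2\sqrt2\,q^{3/2}}{D}\longrightarrow2.\qquad\blacksquare
$$

### A remark on the dyadic reduction

Avoiding step functions also avoids a faulty step. Lemma 4.2 in the arXiv version of [KLP] asserts that nonnegative functions with $g/2\le\tilde g\le2g$ have Fourier transforms of comparable $L^2(\sigma)$ norm. This is false as stated. For $n=4$, take
$$
g=\mathbf 1_{\{x_1=x_2=0\}},\qquad\tilde g(x)=\big(1+\tfrac12\operatorname{Re}e(x_3+x_4)\big)g(x).
$$
Then $\widehat g=q^2\mathbf 1_W$, where $W=\{\xi_3=\xi_4=0\}$ meets $C$ only at $0$. The transform of $\tilde g$ also takes the value $q^2/4$ on the two planes $W\pm(0,0,1,1)$. Each of these meets $C$ in $q+1$ points, so the ratio of the squared norms is $1+(q+1)/8$.

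The argument of [KLP] is easily repaired, because its estimate for the indicator of a set $A$ holds, with the same proof, for every function between $0$ and $\mathbf 1_A$. The proof in Section 2 needs no such step.
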